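\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{Smallest Line Percolating Sets in Galois Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many points a percolating set can omit in $r$-neighbor line percolation on a finite projective plane. For every odd prime $p$ and every $1\le r\le p$ we show that in $PG(2,p)$ this number lies between $0.94$ and $1.999$ times $p^{3/2}\sqrt{p+1-r}$. The order of magnitude is the same over all fields of bounded degree. It follows that the square root in the bound of Gerbner, Keszegh, M\'esz\'aros, Patk\'os and Vizer is best possible, while over prime fields its coefficient is not.
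\end{abstract}

\section{Introduction}

In bootstrap percolation an infection spreads from an initial set by a deterministic rule, and a basic extremal question is how small a set can infect everything. In the \emph{line percolation} model of Balister, Bollob\'as, Lee and Narayanan \cite{BBLN} the infection travels along the axis parallel lines of a grid. Gerbner, Keszegh, M\'esz\'aros, Patk\'os and Vizer \cite{GKMPV} transferred this model to finite projective planes.

Let $\Pi_q$ be a projective plane of order $q\ge3$ with point set $\cP$, and let $1\le r\le q$. At the start a set $A\subseteq\cP$ is infected. Whenever a line has at least $r$ infected points, all its points become infected. The set $A$ \emph{percolates} if every point is infected in the end, and $m_r(\Pi_q)$ denotes the smallest size of a percolating set.

It is proved in \cite{GKMPV} that $\binom{r+1}2\le m_r(\Pi_q)\le r(r-1)+1$. The lower bound is attained in every plane if $r<\sqrt{2q}$, and in the Galois plane $PG(2,q)$ if $r\le (q+1)/2$. For large $r$, Theorems 10 and 11 of that paper show that almost all points are needed: for a constant $0<\alpha\le 1/6$,
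\begin{equation}\label{eq:old}
(1-2\sqrt\alpha-2\alpha-o(1))q^2\le m_{(1-\alpha)q}(\Pi_q)\le(1-2\alpha+\alpha^2)q^2.
\end{equation}
So the proportion of points that can be omitted is at least of order $\alpha$ and at most of order $\sqrt\alpha$. We know of no later work that narrows this gap. To discuss it, throughout the paper we put
\[
s=q+1-r,\qquad g_s(\Pi_q)=q^2+q+1-m_r(\Pi_q),\qquad \Gamma=q^{3/2}\sqrt s .
\]
Thus $1\le s\le q$, and $\Gamma=\sqrt\alpha\,q^2$ if $s=\alpha q$.

More can be read off from the literature when $s=1$. The number $g_1$ is the largest order of a triangular submatrix of the incidence matrix with ones on its diagonal. It is therefore at least the size of any \emph{induced matching}, that is, of any identity submatrix. Induced matchings have size at most $q^{3/2}+1$ \cite{ISW}, and Hermitian unitals attain this when $q$ is a square. For a prime $p$, Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ} found induced matchings of size $\Omega(p^{1.2334})$ in $PG(2,p)$. Pohoata \cite{Poh} reached $\Omega_\varepsilon(p^{3/2-\varepsilon})$ for a set of primes of positive relative density, depending on $\varepsilon$.

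Our main result determines the order of magnitude of $g_s$ over prime fields in the whole range of the infection parameter. For every odd prime $p$ and every $1\le r\le p$,
\[
\frac{2\sqrt2}{3}\,p^{3/2}\sqrt{p+1-r}\ \le\ p^2+p+1-m_r(PG(2,p))\ \le\ 1.999\,p^{3/2}\sqrt{p+1-r}.
\]
The table lists this together with our other results. The letter $p$ always denotes a prime.

\begin{center}
\small
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{|c|l|}
\hline
Plane & Results\\
\hline\hline
$\Pi_q$
& $\bullet$ $(s-1)q+sq\ln\frac{q+2}{s}\le g_s\le 2\Gamma-\frac{qs}2$ \ (Propositions \ref{general} and \ref{greedy})\\
& $\bullet$ $m_r=(1+o(1))\binom{r+1}2$ if $r=o(q)$ \ (Corollary \ref{smallr})\\
\hline
$PG(2,p)$
& $\bullet$ $\frac{2\sqrt2}3\,\Gamma\le g_s\le1.999\,\Gamma$ for every $s$ \ (Theorems \ref{primelower} and \ref{primeupper})\\
& $\bullet$ $g_s\ge1.0002\,\Gamma$ if $p/s$ is large enough \ (Theorem \ref{aboveone})\\
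\hline
$PG(2,q)$,
& $\bullet$ $g_s\ge\frac15(2d)^{-d/2}\,\Gamma$, where $d=\max\{1,\lceil\log_p(q/s)\rceil\}\le k$ \ (Theorem \ref{powers})\\
$q=p^k$
& $\bullet$ $g_s\ge\Gamma$ if $\sqrt{q/s}$ is the order of a subfield \ (Proposition \ref{subfield})\\
& $\bullet$ $g_s\ge p^{-1/2}q^{5/4}s^{3/4}$ for every $s$ \ (Proposition \ref{allq})\\
\hline
\end{tabular}
\end{center}

In particular, the term $2\sqrt\alpha$ in \eqref{eq:old} has the right order, and it cannot be replaced even by $\sqrt\alpha$. We do not determine the best coefficient. For prime planes we rule out the two natural candidates, namely the value $1$ suggested by unitals and the value $2$ from \eqref{eq:old}. For $s=1$ this means that in large planes $PG(2,p)$ there are triangular submatrices exceeding the upper bound for induced matchings by a constant factor. The order of magnitude remains open for general Galois planes with $d$ unbounded, and for arbitrary planes.

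\section{Standard facts and first observations}

It is convenient to work with the uninfected points. Call a set $U\subseteq\cP$ \emph{$s$-peelable} if for every non-empty $X\subseteq U$ there is a line $l$ with $1\le|l\cap X|\le s$.

\begin{proposition}\label{peel}
A set percolates if and only if its complement is $s$-peelable. Hence $g_s(\Pi_q)$ is the largest size of an $s$-peelable set.
\end{proposition}
\begin{proof}
If $A$ does not percolate, let $X$ be the set of points that are never infected. A line meeting $X$ has at most $r-1$ points outside $X$, so it has at least $s+1$ points in $X$. Conversely, suppose that a non-empty $X\subseteq\cP\setminus A$ meets every line in $0$ or at least $s+1$ points. While $X$ is uninfected, the lines meeting it have at most $r-1$ infected points. So $X$ stays uninfected.
\end{proof}

Let $U$ be $s$-peelable. Apply the definition repeatedly to the part of $U$ not yet covered, and then append the unused lines. This gives an ordering $l_1,l_2,\dots$ of all lines such that
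\begin{equation}\label{eq:order}
|U\cap(l_1\cup\dots\cup l_N)|\le sN\qquad\text{for every }N\le q^2+q+1.
\end{equation}
This is the one-by-one model of \cite{GKMPV}. For a given $N$, let $\deg(P)$ be the number of lines among $l_1,\dots,l_N$ through the point $P$. Any two lines meet exactly once, so
\begin{equation}\label{eq:moments}
\sum_{P\in\cP}\deg(P)=N(q+1),\qquad \sum_{P\in\cP}\deg(P)^2=N(N+q).
\end{equation}

The following incidence theorem is due to Lewko; a similar estimate was found independently by Miao and Xie \cite{MX}. We use it only in Theorem \ref{primeupper}.

\begin{thm}[{\cite[Theorem 1]{Lew}}]\label{lewko}
Let $K$ be a field of characteristic $p>0$. If $mn\le p^3$, then $m$ points and $n$ lines in $K^2$ have at most $3(mn)^{2/3}+m+n$ incidences.
\end{thm}

The bound also holds in $PG(2,p)$. Indeed, a line of $PG(2,p^3)$ whose coefficients are linearly independent over $\F_p$ avoids the subplane $PG(2,p)$, and can be taken as the line at infinity.

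All our constructions in Galois planes lie in the affine part $\F_q^2$ of $PG(2,q)$.

\section{Percolating sets in arbitrary planes}

We begin with a form of the lower bound in \eqref{eq:old} that has no error term, and so stays meaningful when $s=o(q)$. It rests on the same counting as \cite{GKMPV}, with the Cauchy--Schwarz inequality in place of their linear program.

\begin{proposition}\label{general}
We have $m_r(\Pi_q)\ge(q+1-\sqrt{qs})^2-\frac14$. Consequently $g_s(\Pi_q)\le2\Gamma-qs/2$.
\end{proposition}
\begin{proof}
Let $A$ percolate, and order the lines as in \eqref{eq:order} for $U=\cP\setminus A$. The first $N$ lines cover at most $|A|+sN$ points. By \eqref{eq:moments} and Cauchy--Schwarz they cover at least $N(q+1)^2/(N+q)$ points. Let $M$ be an integer nearest to $M_0=(q+1)\sqrt{q/s}$, and take $N=M-q$. Then $1\le N\le q^2+q+1$, and
\[
|A|\ge (q+1)^2+qs-\frac{sM_0^2}{M}-sM=(q+1-\sqrt{qs})^2-\frac{s(M-M_0)^2}{M}.
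\]
The last fraction is at most $1/4$. It follows that $g_s\le2\Gamma+2\sqrt{qs}-qs-q+\frac14$. The second statement holds because $2\sqrt{qs}\le qs/2+2$ and $q\ge3$.
\end{proof}

In the other direction, a greedy choice gains a logarithmic factor over \eqref{eq:old} in every plane.

\begin{proposition}\label{greedy}
$g_s(\Pi_q)\ge(s-1)q+sq\ln\frac{q+2}s$.
\end{proposition}
\begin{proof}
Put $G(u)=\int_0^u\min\{1,sq/(x+q)\}\,dx$. We show by induction that every set $X$ of $u$ points has an $s$-peelable subset of size at least $G(u)$. The proposition is the case $u=q^2+q$.

Let $u\ge1$ and $P\in X$. Among the lines through $P$ choose $l$ with $n=|l\cap X|$ smallest. The other $q$ lines through $P$ show that $u-n\ge(n-1)q$. So the integrand is at most $\min\{1,s/n\}$ on $[u-n,u]$, and $G(u)-G(u-n)\le\min\{n,s\}$. An $s$-peelable subset of $X\setminus l$ stays $s$-peelable if we add $\min\{n,s\}$ points of $X\cap l$ to it. This completes the induction.
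\end{proof}

For $s=1$ we get $g_1\ge q\ln q$. So the side remark $m_q(\Pi_q)=q^2+O(q)$, made after Theorem 10 in the arXiv version of \cite{GKMPV}, needs a larger error term. At the other end of the range we get the following.

\begin{corollary}\label{smallr}
If $r=o(q)$, then $m_r(\Pi_q)=(1+o(1))\binom{r+1}2$.
\end{corollary}
\begin{proof}
By the results of \cite{GKMPV} quoted in the introduction, we only need the upper bound, and we may assume $r\ge\sqrt{2q}$. With $\rho=(r+1)/(q+2)$, Proposition \ref{greedy} gives
\[
m_r(\Pi_q)\le1+q(q+2)\bigl(\rho+(1-\rho)\ln(1-\rho)\bigr),
\]
and the expression in the last brackets is $\rho^2/2+O(\rho^3)$.
\end{proof}

\section{Percolating sets in planes of prime order}

Our construction takes the lattice points of a region in the real plane and reduces them modulo $p$. The points are removed by sliding a concave polygonal arc downwards, and each edge of the arc carries at most $s$ lattice points at a time. The region is cut so that reduction modulo $p$ puts no further remaining point on the line of an edge.

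Two earlier ideas are related to this. Sweeping a lattice region with a polygon built from prescribed directions is used in discrete tomography to invert the Mojette transform \cite{NKE}. Tangents of parallel parabolas were used by Sz\H onyi \cite{Sz}, and over the integers in \cite{HPVZ,Poh}, to obtain induced matchings. There only a sparse family of parabolas can be kept. We can keep every level, because a line only has to avoid the points that are removed later.

\begin{proposition}\label{polygon}
Let $v_i=(b_i,a_i)\in\Z^2$, $1\le i\le n$, be distinct vectors with $b_i\ge1$ and $\gcd(a_i,b_i)=1$, and put $\Delta=\sum_{i<j}|a_ib_j-a_jb_i|$. Then for every $1\le s\le p$,
\[
g_s(PG(2,p))\ge nsp-\Delta s^2.
\]
\end{proposition}
\begin{proof}
Consider the convex polygon $Z=\{\sum_i\lambda_iv_i:0\le\lambda_i\le s\}$, which is a segment if $n=1$. It is tiled by parallelograms spanned by the pairs $sv_i,sv_j$, so its area is $\Delta s^2$. Its upper and lower boundaries are the graphs of functions $f^+$ and $f^-$ on $[0,B]$, where $B=s\sum_ib_i$. The upper boundary has one edge with vector $sv_i$ for each $i$. Let $J_i$ be the projection of this edge to the $x$-axis, without its right endpoint. The interval $J_i$ has integer endpoints and length $sb_i$, and these intervals partition $[0,B)$.

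Put $c_i(x,y)=b_iy-a_ix$, and write $c_i(Z)=[\beta_i,\beta_i+w_i]$. Then $w_i=s\sum_j|a_ib_j-a_jb_i|$, so $\sum_iw_i=2\Delta s$. For $0\le x\le B$ define the \emph{height} $h(x,y)=y-f^+(x)$. The maximum of $c_i$ on $Z$ is attained exactly on the $i$th upper edge. Hence
\begin{equation}\label{eq:support}
c_i(x,y)=b_ih(x,y)+c_i(x,f^+(x))\le b_ih(x,y)+\beta_i+w_i,
\end{equation}
with equality if and only if $x$ is in the closure of $J_i$. Our region is
\[
R=\bigcup_{i=1}^n\bigl\{(x,y):\ x\in J_i,\ \ y\ge f^-(x),\ \ c_i(x,y)<\beta_i+p\bigr\}.
\]
By \eqref{eq:support}, for $x\in J_i$ the last condition says $y<f^+(x)+(p-w_i)/b_i$. So the section of $R$ above $x$ has length at least $f^+(x)-f^-(x)+(p-w_i)/b_i$, whatever the sign of this number. The area of $R$ is therefore at least
\[
\Delta s^2+\sum_is(p-w_i)=nsp-\Delta s^2 .
\]
By averaging, there is a $\tau\in(0,1)^2$ for which $R'=R\cap(\tau+\Z^2)$ has at least this many points. For $z\in R'$ let $\bar z\in\F_p^2$ be the reduction of $z-\tau$ modulo $p$. If $z$ lies above $J_i$, let $l_z$ be the line of $\F_p^2$ through $\bar z$ with direction $v_i$. Note that $v_i$ is non-zero modulo $p$.

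\begin{claim}\label{edge}
Let $z,z'\in R'$, with $z$ above $J_i$. If $h(z')\le h(z)$ and $\bar z'\in l_z$, then $z'$ lies above $J_i$, and $z'=z+jv_i$ for an integer $j$.
\end{claim}
\begin{proof}[Proof of the claim]
The point $z'$ lies in $Z$ or vertically above a point of $Z$, so $c_i(z')\ge\beta_i$. Together with \eqref{eq:support} this gives
\[
\beta_i\le c_i(z')\le b_ih(z')+\beta_i+w_i\le b_ih(z)+\beta_i+w_i=c_i(z)<\beta_i+p.
\]
As $\bar z'\in l_z$, the integer $c_i(z)-c_i(z')$ is divisible by $p$. So it is zero, and since $\gcd(a_i,b_i)=1$, the vector $z'-z$ is an integer multiple of $v_i$. Moreover \eqref{eq:support} holds with equality at $z'$. The first coordinate of $z'$ is not an integer, so it belongs to $J_i$.
\end{proof}

The interval $J_i$ is half-open of length $sb_i$. So for a given $z$ there are at most $s$ points $z'$ as in Claim \ref{edge}, and they satisfy $|j|<s\le p$. If $\bar z=\bar z'$, where we may assume $h(z')\le h(z)$, then $p$ divides $j$, and so $z=z'$. Thus $U=\{\bar z:z\in R'\}$ has $|R'|$ points. Finally, in a non-empty $X\subseteq U$ choose $\bar z$ with $h(z)$ largest. Then $1\le|l_z\cap X|\le s$ by the claim. So $U$ is $s$-peelable, and Proposition \ref{peel} finishes the proof.
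\end{proof}

Consecutive integer slopes already give the correct order of magnitude.

\begin{thm}\label{primelower}
For every $1\le s\le p$ we have $g_s(PG(2,p))\ge\frac{2\sqrt2}3\,p^{3/2}\sqrt s$.
\end{thm}
\begin{proof}
Put $u=\sqrt{2p/s}$, and let $n=u+\delta$ be an integer with $|\delta|\le1/2$. Then $n\ge1$ and $u\le3n/2$. Take $v_i=(1,i)$ for $1\le i\le n$, so that $\Delta=(n^3-n)/6$. We get
\[
nsp-\Delta s^2=sp\left(n-\frac{n^3-n}{3u^2}\right)=sp\left(\frac{2u}3+\frac{n-\delta^2(2u+n)}{3u^2}\right)\ge\frac23\,usp,
\]
because $2u+n\le4n$. Now apply Proposition \ref{polygon}.
\end{proof}

To improve the constant we need a centrally symmetric convex lattice $2n$-gon of smaller area $\Delta$. The minimum area of convex lattice polygons was studied by B\'ar\'any and Tokushige \cite{BT}. The choice below, which uses the slopes with denominator at most $15$, follows the shape of their polygons. We include the calculation.

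\begin{thm}\label{aboveone}
There is a constant $C$ such that $g_s(PG(2,p))\ge1.0002\,p^{3/2}\sqrt s$ whenever $s\le p/C$.
\end{thm}
\begin{proof}
Put $t=\sqrt{p/s}$. Since $\Gamma=spt=s^2t^3$, Proposition \ref{polygon} reads
\[
g_s/\Gamma\ge n/t-\Delta/t^3 .
\]
With Euler's function $\varphi$, let $\Phi_j=\sum_{b\le j}\varphi(b)$ and $S_j=\sum_{b\le j}b\varphi(b)$. Take the numbers $5=x_1>\dots>x_{15}$ from the table below, and put
\[
x_{16}=y_{16}=0,\qquad y_b=\sum_{j=b}^{15}\frac{x_j-x_{j+1}}{S_j}\quad(1\le b\le15).
\]
We use all vectors $(b,a)$ with $1\le b\le15$, $\gcd(a,b)=1$ and $|a/b|\le ty_b$.

Let $t\to\infty$. A half-open unit interval contains $\varphi(b)$ reduced fractions with denominator $b$. Hence
\[
\frac nt\to2\sum_{b=1}^{15}\varphi(b)y_b=\sum_{j=1}^{15}\frac{2\Phi_j}{S_j}(x_j-x_{j+1}).
\]
Let $w(u)=S_j$ for $y_{j+1}<|u|\le y_j$, and $w(u)=0$ elsewhere. Since $|ab'-a'b|=bb'|a/b-a'/b'|$, passing from Riemann sums to integrals gives
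\[
\frac\Delta{t^3}\to\iint_{u<u'}(u'-u)w(u)w(u')\,du\,du'.
\]
The odd function $F(u)=\int_0^uw$ satisfies $F(y_j)=x_j$. So $w$ has mass $5+F(v)$ to the left of $v$ and mass $5-F(v)$ to the right of $v$. Writing $u'-u=\int_u^{u'}dv$, we see that the double integral equals
\[
\int_{-y_1}^{y_1}\bigl(25-F(v)^2\bigr)\,dv=\sum_{j=1}^{15}\frac2{S_j}\int_{x_{j+1}}^{x_j}(25-x^2)\,dx .
\]
Therefore $n/t-\Delta/t^3\to\sum_{j=1}^{15}T_j$, where
\[
T_j=\frac2{S_j}\left((\Phi_j-25)(x_j-x_{j+1})+\frac{x_j^3-x_{j+1}^3}3\right).
\]
The values are as follows.
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
j&1&2&3&4&5&6&7&8\\ \hline
\Phi_j&1&2&4&6&10&12&18&22\\
S_j&1&3&9&17&37&49&91&123\\
x_j&5&4.95&4.90&4.82&4.73&4.60&4.47&4.29\\
\lfloor10^5T_j\rfloor&7508&4186&4658&4024&4752&4015&4821&4957\\ \hline\hline
j&9&10&11&12&13&14&15&\\ \hline
\Phi_j&28&32&42&46&58&64&72&\\
S_j&177&217&327&375&531&615&735&\\
x_j&4.08&3.83&3.57&3.20&2.80&2.22&1.41&\\
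\lfloor10^5T_j\rfloor&5267&4959&6442&6402&8591&11155&18286&\\ \hline
\end{array}
\]
Thus $\sum_jT_j\ge1.00023$. The vectors depend only on $t$, so $n/t-\Delta/t^3\ge1.0002$ once $t$ exceeds an absolute constant.
\end{proof}

We turn to the opposite inequality. Proposition \ref{general} can be nearly tight only if most covered points lie on about the same number of the first $N$ lines. But the points covered last receive all their incidences from a short final segment of these lines, and over a prime field there cannot be that many such incidences.

\begin{thm}\label{primeupper}
For every odd prime $p$ and every $1\le s\le p$ we have
\[
g_s(PG(2,p))\le1.999\,p^{3/2}\sqrt s .
\]
\end{thm}
\begin{proof}
Put $t=\sqrt{p/s}$ again, so that $\Gamma=spt=p^2/t$. If $t\le500$, then Proposition \ref{general} gives $g_s\le(2-\frac1{2t})\Gamma\le1.999\,\Gamma$. So assume that $t>500$, which implies $p>250000$. Let
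\[
M=\lceil(p+1)t/125\rceil,\qquad N=125M,\qquad \mu=N/(p+1).
\]
Then $\mu\ge t$, $sM\ge\Gamma/125$, and $N\le(p+2)t\le p^2$. In particular $sN\le(1+2/p)\Gamma$.

Let $U$ be $s$-peelable, and order the lines as in \eqref{eq:order}. We may assume $|U|>sN$. From \eqref{eq:moments} we obtain
\begin{equation}\label{eq:variance}
\sum_{P\in\cP}\left(1-\frac{\deg(P)}\mu\right)^2=\frac{p(p+1)^2}N-p\le\left(1+\frac1p\right)\Gamma.
\end{equation}
By \eqref{eq:order} there is a set $Y$ of exactly $|U|-sN$ points lying on none of $l_1,\dots,l_N$. By \eqref{eq:order} for $N-M$, there is also a set $W$ of $sM$ points, disjoint from $Y$, lying on none of $l_1,\dots,l_{N-M}$.

We apply Theorem \ref{lewko} to $W$ and the lines $l_{N-M+1},\dots,l_N$. This is allowed, since $M\le pt$ gives $sM^2\le p^3$. It shows that the average of $\deg(P)$ over $W$ is at most $3(M/s)^{1/3}+2$. Here
\[
\frac Ms=\left(1+\frac1p\right)\frac{\mu t^2}{125}\le\left(1+\frac1p\right)\frac{\mu^3}{125}.
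\]
So the average of $\deg(P)/\mu$ over $W$ is at most $\frac35(1+1/p)^{1/3}+\frac2{500}<0.61$. By convexity, $W$ contributes at least $0.39^2sM$ to the sum in \eqref{eq:variance}, while $Y$ contributes $|U|-sN$. Hence
\[
|U|\le\left(2+\frac3p-\frac{0.39^2}{125}\right)\Gamma<1.999\,\Gamma.\qedhere
\]
\end{proof}

We have not optimized the constant in Theorem \ref{primeupper}. The following question remains.

\begin{problem}
Does $g_s(PG(2,p))/(p^{3/2}\sqrt s)$ converge as $p/s\to\infty$? If so, what is the limit?
\end{problem}

\section{Percolating sets in Galois planes of prime power order}

Over an extension field we first build a set in a higher dimensional space over a subfield, and then pull it back to the plane. This is in the spirit of the cone constructions of minimal blocking sets, see \cite{SCGMSW}. For a finite field $K$, call $W\subseteq K^{d+1}$ \emph{$\sigma$-peelable} if every non-empty subset of $W$ has at least $1$ and at most $\sigma$ points on some hyperplane of the form $\eta=a_1\xi_1+\dots+a_d\xi_d+b$.

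\begin{proposition}\label{lift}
Let $q=q_0^k$ and $1\le d\le k$. If $W\subseteq\F_{q_0}^{d+1}$ is $\sigma$-peelable and $s\ge\sigma q/q_0^d$, then $g_s(PG(2,q))\ge|W|q^2/q_0^{d+1}$.
\end{proposition}
\begin{proof}
Let $\Tr:\F_q\to\F_{q_0}$ be the trace, and let $\omega_1,\dots,\omega_d\in\F_q$ be linearly independent over $\F_{q_0}$. The map
\[
\pi(x,y)=(\Tr(\omega_1x),\dots,\Tr(\omega_dx),\Tr y)
\]
is $\F_{q_0}$-linear and onto, so $U=\pi^{-1}(W)$ has the required size. Let $X\subseteq U$ be non-empty, and let $H:\eta=\sum a_i\xi_i+b$ contain between $1$ and $\sigma$ points of $\pi(X)$. Choose $P\in X$ with $\pi(P)\in H$, and let $l$ be the line through $P$ with slope $\sum a_i\omega_i$. Then $\pi(l)=H$, and every point of $H$ has $q/q_0^d$ preimages on $l$. Hence $1\le|l\cap X|\le s$.
\end{proof}

\begin{thm}\label{powers}
Let $q=p^k$ and $1\le s\le q$, and let $d$ be the smallest positive integer with $p^d\ge q/s$. Then
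\[
\tfrac15(2d)^{-d/2}\,q^{3/2}\sqrt s\le g_s(PG(2,q))\le2q^{3/2}\sqrt s .
\]
\end{thm}
\begin{proof}
The upper bound is contained in Proposition \ref{general}. For the lower bound note that $d\le k$, and put $\sigma=\lfloor sp^d/q\rfloor$. Then $1\le\sigma\le p$ and $\sigma\ge sp^d/(2q)$. Let $\sigma_1=\sigma$ and $\sigma_2=\dots=\sigma_d=1$. Let $n_i$ be the largest positive integer with $\sigma_in_i(n_i-1)\le p/d$. Then
\[
\sigma_in_i\le p\qquad\text{and}\qquad 2n_i^2\ge n_i(n_i+1)>\frac p{d\sigma_i}.
\]

For integers $0\le a<n_i$ and $0\le x<\sigma_in_i$ put
\[
\lambda_{i,a}(x)=a\left(x+\tfrac12\right)-\sigma_i\binom{a+1}2,\qquad f_i(x)=\max_a\lambda_{i,a}(x).
\]
We have $\lambda_{i,a}(x)-\lambda_{i,a-1}(x)=x+\frac12-\sigma_ia$. So the maximum is attained only at $a=\lfloor x/\sigma_i\rfloor$. As $a$ moves away from this value, the successive decreases are at most $\sigma_i,2\sigma_i,\dots$. Therefore
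\begin{equation}\label{eq:defect}
0\le f_i(x)-\lambda_{i,a}(x)\le\sigma_i\binom{n_i}2\le\frac p{2d},
\end{equation}
with equality on the left only for $a=\lfloor x/\sigma_i\rfloor$.

Let $R$ be the set of points $z=(\xi,\eta)\in\Z^d\times\Z$ with $0\le\xi_i<\sigma_in_i$ for all $i$, whose height $h(z)=\eta-\sum_if_i(\xi_i)$ lies in $[0,p/2)$. Reduction modulo $p$ is injective on $R$. Its image $W\subseteq\F_p^{d+1}$ satisfies
\[
|W|\ge\left\lfloor\frac p2\right\rfloor\prod_{i=1}^d\sigma_in_i\ge\frac p3\,\sqrt\sigma\left(\frac p{2d}\right)^{d/2}.
\]

We check that $W$ is $\sigma$-peelable. In a non-empty $X\subseteq R$ choose $z=(\xi,\eta)$ of smallest height, and put $a_i=\lfloor\xi_i/\sigma_i\rfloor$. For every $z'=(\xi',\eta')\in X$ we have
\[
\eta'-\eta-\sum_ia_i(\xi_i'-\xi_i)=\bigl(h(z')-h(z)\bigr)+\sum_i\bigl(f_i(\xi'_i)-\lambda_{i,a_i}(\xi'_i)\bigr).
\]
By \eqref{eq:defect} the terms on the right are non-negative, and their sum is less than $p$. So the left side is divisible by $p$ only if they all vanish. In that case $\lfloor\xi_i'/\sigma_i\rfloor=a_i$ for all $i$. This leaves $\sigma$ choices for $\xi'$, and each determines $\eta'$. Thus, modulo $p$, the hyperplane through $z$ with slopes $a_1,\dots,a_d$ contains between $1$ and $\sigma$ points of $X$.

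Proposition \ref{lift} with $q_0=p$ now gives
\[
g_s\ge\frac13(2d)^{-d/2}q^2\sqrt{\sigma/p^d}\ge\frac1{3\sqrt2}(2d)^{-d/2}q^{3/2}\sqrt s.\qedhere
\]
\end{proof}

Hence $g_s(PG(2,q))=\Theta(q^{3/2}\sqrt s)$ whenever $q/s$ is at most a fixed power of the characteristic. This covers every $s$ if $k$ is bounded. It also covers $s=\alpha q$ over all fields of characteristic at least $1/\alpha$, with absolute constants.

In small characteristic Theorem \ref{powers} becomes weak, and we use an elliptic quadric instead of convexity. Let $Q$ be a binary quadratic form over a finite field $K$ whose only zero is the origin, for example the norm form of the quadratic extension. For each $\xi\in K^2$ there are $a_1,a_2\in K$ with
\begin{equation}\label{eq:quadric}
Q(\xi+\zeta)-Q(\xi)=a_1\zeta_1+a_2\zeta_2+Q(\zeta)\qquad\text{for all }\zeta\in K^2.
\end{equation}
The next example is a version of the classical cone over an ovoid (compare \cite{SCGMSW}). It shows that the square root in \eqref{eq:old} cannot be improved in any fixed characteristic either.

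\begin{proposition}\label{subfield}
If $q=q_0^k$ with $k\ge2$ and $s=q/q_0^2$, then $g_s(PG(2,q))\ge q^{3/2}\sqrt s$.
\end{proposition}
\begin{proof}
Take $K=\F_{q_0}$ and $W=\{(\xi,Q(\xi)):\xi\in K^2\}$. By \eqref{eq:quadric}, the plane through $(\xi,Q(\xi))$ with slopes $a_1,a_2$ contains no other point of $W$. So $W$ is $1$-peelable, and Proposition \ref{lift} gives $g_s\ge q^2/q_0=q^{3/2}\sqrt s$.
\end{proof}

At the cost of a worse exponent, $K$ need not be a subfield.

\begin{proposition}\label{allq}
For all $q=p^k$ and $1\le s\le q$ we have $g_s(PG(2,q))\ge p^{-1/2}q^{5/4}s^{3/4}$.
\end{proposition}
\begin{proof}
Let $e\ge0$ be the largest integer with $p^{4e-2}\le q/s$. Then $p^e>p^{-1/2}(q/s)^{1/4}$, so it is enough to find an $s$-peelable set of size $sqp^e$. If $e=0$, take $s$ vertical affine lines.

Let $e\ge1$. Write $\F_q=\F_p(\theta)$ and $K=\F_{p^e}=\F_p(\gamma)$, and let $\Tr$ and $\tr$ be the traces of these two fields to $\F_p$. For $\xi\in K^2$ consider the equations
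\[
\Tr(\theta^jx)=\tr(\gamma^j\xi_1),\qquad\Tr(\theta^{2e-1+j}x)=\tr(\gamma^j\xi_2)\qquad(0\le j\le2e-2).
\]
Since $4e-2\le k$, they have $q/p^{4e-2}\ge s$ solutions $x\in\F_q$. Let $X_\xi$ consist of $s$ of these solutions. The sets $X_\xi$ are pairwise disjoint. Let $Y_\xi$ be the set of the $q/p^e$ elements $y$ with $\Tr(\theta^jy)=\tr(\gamma^jQ(\xi))$ for $0\le j<e$. Then $U=\bigcup_\xi X_\xi\times Y_\xi$ has $sqp^e$ points.

Let $(x,y)\in X_\xi\times Y_\xi$. Write the coefficients in \eqref{eq:quadric} as $a_i=F_i(\gamma)$, where $F_1,F_2$ are polynomials over $\F_p$ of degree less than $e$. Let $l$ be the line through $(x,y)$ with slope $a=F_1(\theta)+\theta^{2e-1}F_2(\theta)$. Suppose that $(x',y')\in X_{\xi+\zeta}\times Y_{\xi+\zeta}$ lies on $l$. Multiplying $y'-y=a(x'-x)$ by $\theta^j$ and taking traces, we get
\[
\tr\bigl(\gamma^j(Q(\xi+\zeta)-Q(\xi))\bigr)=\tr\bigl(\gamma^j(a_1\zeta_1+a_2\zeta_2)\bigr)\qquad(0\le j<e).
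\]
By \eqref{eq:quadric} this forces $Q(\zeta)=0$, so $\zeta=0$ and $x'\in X_\xi$. Thus every point of $U$ is on a line containing at most $s$ points of $U$, and $U$ is $s$-peelable.
\end{proof}

So in a fixed characteristic the proportion of points that can be omitted is always between constant multiples of $(s/q)^{3/4}$ and $(s/q)^{1/2}$. We end with the case that our methods do not decide.

\begin{problem}
Is there an absolute constant $c>0$ such that $g_s(PG(2,q))\ge c\,q^{3/2}\sqrt s$ for all $q$ and $s$? In particular, does this hold for $s=1$ and $q=2^k$ with $k$ prime?
\end{problem}

\end{document}
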